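\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dimH}{\dim_{\textup H}}
\newcommand{\dimP}{\dim_{\textup P}}
\newcommand{\dimL}{\dim_{\textup L}}
\newcommand{\dimB}{\overline{\dim}_{\textup B}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Dimension bounds for abstract rationals]
{A short proof of the dimension bounds for abstract rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fraser, Koivusalo and Ram\'irez bounded the dimensions of the set of
  points in a totally bounded metric space that are well approximated
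  by \emph{abstract rationals}. We give a short proof of their theorem,
  in a stronger form. A single nested sequence of balls replaces their
  Cantor set and mass distribution, and removes the factor $1/t$ from
  the lower bound. A separate pigeonhole argument answers their
  question on Hausdorff dimension for compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximation by abstract rationals}

Throughout, $(F,d)$ is a totally bounded metric space with
$F\neq\emptyset$. Balls $B(x,r)$ are closed, are taken in $F$, and come
with a specified centre and positive radius. A set is
\emph{$r$-separated} if any two of its points are at least $r$ apart.
For each $q\in\mathbb N$, choose a $(1/q)$-separated set
$P(q)\subseteq F$ that is maximal under inclusion. Following Fraser,
Koivusalo and Ram\'irez \cite{FKR}, we call the points of these finite
sets \emph{abstract rationals}. Given $t\geq 1$, a \emph{target of
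level $q$} is a ball $B(p,q^{-t})$ with $p\in P(q)$, and
\[
  F_t=\bigcap_{N}\ \bigcup_{q>N}\ \bigcup_{p\in P(q)}B(p,q^{-t})
\]
is the set of points that lie in targets of infinitely many levels. By
maximality, every point of $F$ is within $1/q$ of $P(q)$. Since
$q^{-t}\leq 1/q$, it follows that
\begin{equation}\label{target}
  \text{every ball of radius $r$ contains a target of each level
  $q\geq 2/r$.}
\end{equation}

The model case is $F=[0,1]$ with $P(q)=\{0,1/q,\dots,1\}$, where the
theorem of Jarn\'ik and Besicovitch says that $\dimH F_t=2/t$ for
$t\geq2$. The main theorem of \cite{FKR}, Theorem~2.1 there, states
that for every choice of abstract rationals and every $t\geq1$,
\begin{equation}\label{fkr}
  \dimH F_t\leq\frac{\dimP F+1}{t}
  \qquad\text{and, for compact $F$,}\qquad
  \dimP F_t\geq\frac{\dimL F}{t}.
\end{equation}
Most of the work in that proof goes into the lower bound. One builds a
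Cantor subset of $F_t$ along a rapidly increasing sequence of levels,
counts its cylinders, distributes a measure on it, estimates the mass
of balls, and applies a criterion for packing dimension in terms of
local dimensions. We know of no other proof of \eqref{fkr} in the
literature.

In Section~\ref{sec:general} we prove a stronger statement without any
of these steps. A set whose upper box dimension is less than $\dimL F$
is nowhere dense, and by \eqref{target} a nested sequence of targets
can avoid countably many such sets, one at a time. This gives
$\dimP F_t\geq\dimL F$. The underlying link between packing dimension
and Baire category is classical, see \cite{T82} and
\cite[Chapter~3]{F14}. Full packing dimension is also a familiar
property of limsup sets in Euclidean space, see
\cite[Proposition~5.2]{D15} and \cite{KR}. Our observation is that the
category argument is all that the lower bound in \eqref{fkr} requires.
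For the upper bound we keep the standard covering argument used in
\cite{FKR}, with a count of targets that remains valid when $F$ is not
doubling.

The rest of the paper is not needed for \eqref{fkr}. In
Section~\ref{sec:sharp} we show that $\dimH F_t\geq(\dimL F)/t$ for
compact $F$, as asked in \cite[Question~2.6]{FKR}, and in
Section~\ref{sec:ad} we deduce the bounds for Ahlfors--David regular
spaces in \cite[Theorem~2.7]{FKR}. The case $t=1$ of this inequality
goes back to Larman \cite{L67}. For regular spaces it was also proved
by Negreira and Sequeira \cite{NS}, and it follows from the mass
transference principle of Beresnevich and Velani \cite{BV06}. The
closest work without regularity is Eriksson-Bique's mass transference
principle for complete metric spaces \cite{E22}. We expect that the
inequality could also be derived from that principle and a content
estimate for balls, but our proof is direct. Its device of repeatedly
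passing to a sub-ball of small weight is borrowed from potential
function arguments for Schmidt games, see \cite[Appendix~C]{FSU}.

\subsection{Dimension theory}

We use the same definitions as \cite{FKR}; general references are
\cite{F14,F20}. For $X\subseteq F$, write $|X|$ for the diameter,
$\mathcal H^s(X)$ for the $s$-dimensional Hausdorff measure, and
$N_r(X)$ for the largest size of an $r$-separated subset. The
\emph{Hausdorff}, \emph{upper box} and \emph{packing} dimensions are
\begin{gather*}
  \dimH X=\inf\{s\geq0:\mathcal H^s(X)=0\},\qquad
  \dimB X=\limsup_{r\to0}\frac{\log N_r(X)}{-\log r},\\
  \dimP X=\inf\Big\{\sup_i\dimB X_i\ :\ X=\bigcup_{i\geq1}X_i\Big\},
\end{gather*}
all taken to be $0$ for the empty set. Each is monotone, Hausdorff
dimension is countably stable, and $\dimH X\leq\dimB X$. The
\emph{lower dimension} $\dimL F$ is the supremum of those $a\geq0$ for
which some $C>0$ satisfies
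\begin{equation}\label{lower}
  N_r(B(x,R))\geq C(R/r)^a\qquad(x\in F,\quad 0<r<R\leq|F|),
\end{equation}
with $\dimL F=0$ when $F$ is a single point. For every $X\subseteq F$
and every ball $B$,
\begin{equation}\label{box}
  \dimB\overline X=\dimB X\qquad\text{and}\qquad\dimB B\geq\dimL F.
\end{equation}
The first holds because $N_r(X)\leq N_r(\overline X)\leq N_{r/2}(X)$.
For the second, fix $x$ and $R$ in \eqref{lower} and let $r\to0$.

\section{Main results}

\subsection{General bounds}\label{sec:general}

Since $F_t\subseteq F$ and $t\geq1$, the following theorem contains
both parts of \eqref{fkr}.

\begin{thm}\label{main}
  For every choice of abstract rationals and every $t\geq1$,
  \[
    \dimH F_t\leq\frac{\dimP F_t+1}{t}.
  \]
  If $F$ is compact, then also
  \[
    \dimP F_t\geq\dimL F.
  \]
\end{thm}

\begin{proof}
  We may assume that $\dimP F_t<\infty$. Fix $b>\dimP F_t$ and write
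  $F_t=\bigcup_{i\geq1}X_i$ with $\dimB X_i<b$ for all $i$. It suffices
  to show that $\dimH X_i\leq(b+1)/t$ for each $i$, and that
  $b\geq\dimL F$ when $F$ is compact.

  \emph{Upper bound.} Since $\dimH X_i<b$, we may assume that $t>1$.
  For large $q$, distinct targets of level $q$ are at distance at least
  $1/q-2q^{-t}\geq1/(3q)$, so at most $N_{1/(3q)}(X_i)\leq(3q)^b$ of
  them meet $X_i$. For every $N$, the targets that meet $X_i$ and have
  level greater than $N$ cover $X_i$. Hence, for $s>(b+1)/t$,
  \[
    \mathcal H^s(X_i)\leq
    \lim_{N\to\infty}\sum_{q>N}(3q)^b\,(2q^{-t})^s=0.
  \]

  \emph{Lower bound.} Suppose that $b<\dimL F$. By \eqref{box}, the
  closed set $\overline{X_i}$ contains no ball. So every ball contains
  a ball disjoint from $X_i$, and by \eqref{target} this in turn
  contains a target of level greater than $i$. Starting from $B_0=F$,
  we can therefore choose targets
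  \[
    B_i\subseteq B_{i-1}\setminus X_i\qquad(i=1,2,\dots)
  \]
  whose levels tend to infinity. By compactness they have a common
  point. This point lies in $F_t$ but in no $X_i$, a contradiction.
\end{proof}

\begin{remark}
  The proof in \cite{FKR} bounds by $O(q^b)$ the number of $p\in P(q)$
  within $1/q$ of a set of upper box dimension less than $b$. This is
  correct in doubling spaces but can fail in general, which is why we
  count only the targets that meet the set. For example, take
  orthonormal vectors $e_{n,j}$ in $\ell^2$ and let
  \[
    F=\{0\}\cup\{e_{n,j}/n : n\geq1,\ 1\leq j\leq2^n\}.
  \]
  This space is compact and countable. Maximality forces all $2^q$
  points $e_{q,j}/q$ into $P(q)$, and each is at distance $1/q$ from
  $\{0\}$.
\end{remark}

\subsection{Sharpness of the lower bound}\label{sec:sharp}

The lower bound in Theorem~\ref{main} is an equality whenever
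$\dimL F=\dimP F$. It does not hold for Hausdorff dimension, since
dyadic abstract rationals in $[0,1]$ give $\dimH F_t=1/t$, see
\cite[Proposition~3.2]{FKR}. The next theorem shows that a factor of
$t$ is the most that can be lost. The example
$F=\mathbb Q\cap[0,1]$ from \cite{FKR} shows that compactness cannot be
dropped.

\begin{thm}\label{hausdorff}
  If $F$ is compact, then for every choice of abstract rationals and
  every $t\geq1$,
  \[
    \dimH F_t\geq\frac{\dimL F}{t}.
  \]
\end{thm}

\begin{proof}
  We may assume that $\dimL F>0$. Fix $s$ and $l$ with
  $0<st<l<\dimL F$. It suffices to show that $\mathcal H^s(F_t)>0$.
  Choose $a>l$ and $C$ satisfying \eqref{lower}, and then
  $\lambda\in(0,1/6)$ so small that
  $C(6\lambda)^{-a}\geq\lambda^{-l}$. For $r\leq|F|$ we then have
  $N_{3\lambda r}(B(x,r/2))\geq\lambda^{-l}$. Thus $B(x,r)$ contains at
  least $\lambda^{-l}$ balls of radius $\lambda r$ at distance at least
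  $\lambda r$ from one another. Call these its \emph{children}.

  Suppose that $\mathcal H^s(F_t)=0$. Then there are a countable cover
  $\{U_i\}$ of $F_t$ and numbers $w_i>|U_i|^s$ with
  $\sum_iw_i\leq(\lambda|F|)^s$. Give each ball $B$ the weight
  \[
    w(B)=\sum_{i\,:\,U_i\cap B\neq\emptyset}w_i,
  \]
  and call a ball $B$ of radius $r\leq|F|$ \emph{light} if
  $w(B)\leq(\lambda r)^s$. The space $F$, regarded as a ball of radius
  $|F|$, is light.

  We claim that every light ball $B$ contains light targets of
  arbitrarily high level. Let $r$ be its radius. Any $U_i$ meeting $B$
  has $|U_i|<\lambda r$, so it meets at most one child. Some child $B'$
  therefore has $w(B')\leq\lambda^lw(B)$, and $B'$ is light because
  $l\geq s$. Repeating this $n$ times gives a ball in $B$ of radius
  $\lambda^nr$ and weight at most $\lambda^{nl}w(B)$. By \eqref{target},
  that ball contains a target $T$ of level
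  $q=\lceil2/(\lambda^nr)\rceil$. For large $n$ we have
  $q^{-t}\leq|F|$ and $\lambda^n\leq3/(qr)$, and, since $l>st$,
  \[
    w(T)\leq(3/r)^l\,w(B)\,q^{-l}\leq(\lambda q^{-t})^s.
  \]
  So $T$ is light, proving the claim.

  Hence there are light targets $T_1\supseteq T_2\supseteq\cdots$ of
  levels $q_1<q_2<\cdots$. By compactness they have a common point,
  which lies in $F_t$ and so in some $U_i$. Then
  \[
    0<w_i\leq w(T_k)\leq(\lambda q_k^{-t})^s
  \]
  for all $k$, which is impossible.
\end{proof}

\subsection{The Ahlfors--David regular case}\label{sec:ad}

A compact space $F$ is \emph{$s$-Ahlfors--David regular} if
$\mathcal H^s(B(x,r))/r^s$ is bounded away from $0$ and $\infty$,
uniformly over $x\in F$ and $0<r<1$. Such a space has
$\dimL F=\dimP F=s$, see \cite[Theorem~6.4.1]{F20}. We recover
\cite[Theorem~2.7]{FKR}, together with the exact packing dimension of
$F_t$.

\begin{cor}
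  Let $F$ be compact and $s$-Ahlfors--David regular. For every choice
  of abstract rationals and every $t\geq1$,
  \[
    \frac st\leq\dimH F_t\leq\frac{s+1}{t}
    \qquad\text{and}\qquad
    \dimP F_t=s.
  \]
\end{cor}

\begin{proof}
  Apply Theorems~\ref{main} and~\ref{hausdorff}, using $\dimL F=s$ and
  $\dimP F_t\leq\dimP F=s$.
\end{proof}

\begin{thebibliography}{BV06}

\bibitem[BV06]{BV06}
V. Beresnevich and S. Velani.
\emph{A mass transference principle and the Duffin--Schaeffer conjecture
for Hausdorff measures.}
Ann. of Math. (2) 164 (2006), no. 3, 971--992.

\bibitem[D15]{D15}
A. Durand.
\emph{Describability via ubiquity and eutaxy in Diophantine
approximation.}
arXiv:1504.04984.

\bibitem[E22]{E22}
S. Eriksson-Bique.
\emph{A new Hausdorff content bound for limsup sets.}
arXiv:2201.13412.

\bibitem[F14]{F14}
K. J. Falconer.
\emph{Fractal Geometry: Mathematical Foundations and Applications.}
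3rd ed., John Wiley \& Sons (2014).

\bibitem[FSU]{FSU}
L. Fishman, D. Simmons and M. Urba\'nski.
\emph{Diophantine approximation and the geometry of limit sets in Gromov
hyperbolic metric spaces.}
arXiv:1301.5630.

\bibitem[F20]{F20}
J. M. Fraser.
\emph{Assouad Dimension and Fractal Geometry.}
Cambridge Tracts in Mathematics 222, CUP (2020).

\bibitem[FKR]{FKR}
J. M. Fraser, H. Koivusalo and F. A. Ram\'irez.
\emph{Diophantine approximation in metric space.}
arXiv:2105.06776. Statement numbers and comments refer to the arXiv
version.

\bibitem[KR]{KR}
H. Koivusalo and M. Rams.
\emph{Mass transference principle: from balls to arbitrary shapes.}
arXiv:1812.08557.

\bibitem[L67]{L67}
D. G. Larman.
\emph{A new theory of dimension}, and \emph{On Hausdorff measure in
finite-dimensional compact metric spaces.}
Proc. London Math. Soc. (3) 17 (1967), 178--192 and 193--206.

\bibitem[NS]{NS}
F. Negreira and E. Sequeira.
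\emph{Sets with large intersection properties in metric spaces.}
arXiv:2010.12003.

\bibitem[T82]{T82}
C. Tricot.
\emph{Two definitions of fractional dimension.}
Math. Proc. Cambridge Philos. Soc. 91 (1982), no. 1, 57--74.

\end{thebibliography}
\end{document}
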